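\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\JJ}{\mathcal J}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Optimal profiles for non-local vector-valued transitions]{Existence and non-existence of optimal profiles\\ for non-local vector-valued phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the optimal profile problem of Alberti and Bellettini for the energy
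\[
\frac14\iint J(x-x')|u(x)-u(x')|^2\,dx\,dx'+\int W(u)\,dx,
\]
where $J\ge0$ and $W$ has two wells. For scalar $u$ this problem always has a one-dimensional solution. For vector-valued $u$ its solvability was left open. We give a negative answer: in every dimension $n\ge2$, for a generic kernel, there is a polynomial double-well potential on $\R^2$ for which the problem has no solution. We also show that minimizers exist once the period is fixed, that one-dimensional profiles are optimal under a condition on the Fourier transform of $J$, and that radial symmetry of $J$ is not enough for this.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the structure of interfaces in the non-local model for phase transitions
\begin{equation}\label{intro}
\frac1{4\eps}\iint_{\Omega\times\Omega}\frac1{\eps^n}J\Big(\frac{x-x'}\eps\Big)|u(x)-u(x')|^2\,dx\,dx'+\frac1\eps\int_\Omega W(u)\,dx ,
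\end{equation}
where $\Omega\subset\R^n$ and $u:\Omega\to\R^m$. The kernel $J$ is even and non-negative, and the potential $W$ vanishes only at the pure phases. Energies of this form describe ferromagnetic spin systems with Kac interactions \cite{ABCP}.

Alberti and Bellettini \cite{AB2} proved that \eqref{intro} $\Gamma$-converges to an anisotropic surface energy. The surface tension in a direction $e$ is given by the \emph{optimal profile problem}: minimize the energy per unit area among all transitions that are periodic, with arbitrary period, along $e^\perp$. For $m=1$ they showed by rearrangement that the infimum is attained by a function of $x\cdot e$ alone, whatever the kernel \cite{AB1}. The scalar theory has since been extended to singular kernels \cite{SV,Ca} and to space-dependent wells \cite{DT}.

For $m\ge2$ rearrangement is not available. Alberti and Bellettini left open whether the optimal profile problem has a solution in this case (see the discussion of the multi-phase model in \cite{AB1,AB2}). The local theory suggests a positive answer, since for the vector-valued Modica--Mortola energy the surface tension is one-dimensional \cite{FT,Ba} and two wells are joined by a minimizing heteroclinic \cite{AF}. Heteroclinics are also known for non-local systems on the line with kernels of fractional type \cite{DPV}. On the other hand, interfaces with microstructure occur in a model for dislocations with a matrix-valued kernel and a lattice of wells \cite{CG}.

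We show that the answer is negative, already for the polynomials
\begin{equation}\label{WRl}
W_{R,\lambda}(a,b):=(1-a^2)^2\big((R-b)^2+\lambda^2\big)+\lambda^2b^2,\qquad (a,b)\in\R^2,
\end{equation}
where $R,\lambda>0$. They have exactly two wells, $(\pm1,0)$, both non-degenerate. For a generic kernel and suitable $R$ and $\lambda$, \emph{no periodic profile is optimal}, and the periods of every minimizing sequence diverge (Theorem~\ref{thm:main}). In particular, the one-dimensional formula for the surface tension fails.

Three further results locate the obstruction. For every kernel there is a minimizer with any prescribed period, although the energy gives no strong compactness. If the Fourier transform of $J$ satisfies a slicing inequality, as it does for Gaussian and Yukawa kernels, a one-dimensional profile solves the full problem. Finally, there is a smooth, compactly supported radial kernel in the plane for which one-dimensional profiles need not be optimal.

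\section{Formulation of the problem and main results}

Fix a unit vector $e\in\R^n$. We write $x=(t,y)$ and $h=(\tau,z)$ for points of $\R\times e^\perp\simeq\R^n$. Let $\JJ$ be the set of even kernels $J:\R^n\to[0,+\infty)$ with
\[
0<\|J\|:=\int_{\R^n}J(h)(1+|h|)\,dh<+\infty .
\]
With the distance of this weighted $L^1$ norm, $\JJ$ is an open subset of a complete metric space, hence a Baire space. We set
\[
j:=\int_{\R^n}J\,dh,\qquad J^e(\tau):=\int_{e^\perp}J(\tau,z)\,dz,\qquad \widehat J(\xi):=\int_{\R^n}J(h)\cos(\xi\cdot h)\,dh .
\]
A potential $W:\R^m\to[0,+\infty)$ is \emph{admissible} if it is continuous, vanishes exactly at two points $\alpha,\beta$, and is not increased by the nearest-point projection onto some compact convex set $K\ni\alpha,\beta$. The potential \eqref{WRl} is admissible, with $\alpha=(-1,0)$, $\beta=(1,0)$ and $K=[-1,1]\times[0,R]$.

\subsection{The optimal profile problem}
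Let $C\subset e^\perp$ be an $(n-1)$-dimensional cube. A function on $\R^n$ is \emph{$C$-periodic} if it is invariant under the translations by the edges of $C$. For such functions we set
\[
\av f:=\frac1{|C|}\int_{\R\times C}f\,dx,\qquad g_u(h):=\av{|u(\cdot+h)-u|^2}.
\]

\begin{defi}[Optimal profile problem \cite{AB1,AB2}]
Let $X(C)$ be the set of $C$-periodic Borel maps $u:\R^n\to\R^m$ that converge to $\alpha$ as $t\to-\infty$ and to $\beta$ as $t\to+\infty$, uniformly in $y$. The energy per unit area is
\[
F_J(u):=\frac14\int_{\R^n}J(h)g_u(h)\,dh+\av{W(u)},
\]
and the optimal profile problem is
\begin{equation}\label{OP}
\sigma(J):=\inf\{F_J(u):\ C\subset e^\perp\text{ a cube},\ u\in X(C)\}.
\end{equation}
\end{defi}

We denote by $\sigma_L(J)$ the infimum restricted to cubes of side at most $L$, and by $\sigma^{(1)}(J)$ the infimum restricted to functions of $t$ alone. The latter is problem \eqref{OP} in dimension one, with kernel $J^e$. Clearly $\sigma\le\sigma_L\le\sigma^{(1)}<+\infty$.

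\subsection{The main theorems}

\begin{theo}[Existence for a fixed period]\label{thm:fixed}
Let $n\ge1$, $J\in\JJ$, and let $W$ be admissible. For every cube $C$, the energy $F_J$ has a minimizer in $X(C)$ with values in $K$. In particular $\sigma^{(1)}(J)$ is attained.
\end{theo}

\begin{theo}[One-dimensional solutions]\label{thm:1d}
Let $J\in\JJ$, and assume that there is a probability measure $p$ on $e^\perp$ such that
\begin{equation}\label{S}
\widehat J(\xi)\le\int_{e^\perp}\widehat J\big((\xi\cdot(e+\zeta))\,e\big)\,dp(\zeta)\qquad\text{for all }\xi\in\R^n.
\end{equation}
Then, for every admissible $W$, problem \eqref{OP} has a solution depending only on $t$.
\end{theo}

\begin{rem}[Examples]
Condition \eqref{S} holds for every $e$ if $\widehat J(\xi)$ is a non-increasing function of $M\xi\cdot\xi$, with $M$ symmetric and positive definite. Indeed, by the Cauchy--Schwarz inequality one can take for $p$ the Dirac mass at $\zeta=Me/(Me\cdot e)-e$. This covers all mixtures of isotropic Gaussians in $\JJ$, such as $e^{-|h|}$ and the Yukawa kernel, and their linear images. Moreover, \eqref{S} holds with equality if $J(\tau,z)=J^e(\tau)|\tau|^{1-n}p(z/\tau)$ for a probability density $p$.
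\end{rem}

The main result is the following.

\begin{theo}[Generic non-existence]\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Let $J_0\in\JJ$ have a finite second moment. There are $R,\lambda>0$ and an open neighbourhood $\UU\subset\JJ$ of $J_0$ such that, for $W=W_{R,\lambda}$, the kernels $J\in\UU$ for which \eqref{OP} has no solution form a dense $G_\delta$ subset of $\UU$.
\item[(ii)] For every $J$ in a residual subset of $\JJ$ there are $R,\lambda>0$ such that \eqref{OP} has no solution for $W=W_{R,\lambda}$.
\end{enumerate}
\end{theo}

The kernels can be taken smooth (Remark~\ref{rem:smooth}). Our proof uses anisotropic perturbations of long range, and we do not know whether non-existence can occur for radial or compactly supported kernels. One-dimensional symmetry does fail in that class.

\begin{theo}[Symmetry breaking for a radial kernel]\label{thm:radial}
Let $n=2$. There are a radial kernel $J\in\JJ\cap C_c^\infty(\R^2)$ and an admissible potential on $\R^7$ such that $\sigma(J)<\sigma^{(1)}(J)$.
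\end{theo}

\subsection{Increment estimates and strategy of the proof}
The kernel enters the energy only through the function $g_u$. By the triangle inequality in $L^2(\R\times C)$, the function $\sqrt{g_u}$ is even and subadditive.

\begin{lemma}\label{lem:g}
Let $J\in\JJ$ and let $u$ be $C$-periodic.
\begin{enumerate}
\item[(a)] If $\int Jg_u<+\infty$, then $g_u$ is continuous and $g_u(h)\le c(1+|h|^2)\int Jg_u$.
\item[(b)] Let $W=W_{R,\lambda}$ and $u=(a,b)$. Set $\chi:=\beta$ where $a>0$ and $\chi:=\alpha$ elsewhere. Then
\[
g_\chi(h)+g_u(h)\le c(1+|h|)F_J(u).
\]
\item[(c)] For $W=W_{R,\lambda}$, the functions $\sigma$, $\sigma_L$ and $J\mapsto\inf_{X(C)}F_J$ are continuous on $\JJ$.
\end{enumerate}
The constants $c$ do not depend on $u$ or $C$, and are locally uniform in $J$.
\end{lemma}

\begin{proof}
(a) Translations are continuous in $L^1$, so there is $r>0$, locally uniform in $J$, such that
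\[
\int\min\{J(h'),J(h'+h)\}\,dh'\ge j/2\qquad\text{for }|h|\le r.
\]
Integrating $g_u(h)\le2g_u(h')+2g_u(h'+h)$ against this weight gives $g_u(h)\le\frac8j\int Jg_u$ for $|h|\le r$. The bound for all $h$ follows from the subadditivity of $\sqrt{g_u}$.

Set $U_h:=u(\cdot+h)-u$. Averaging $U_h=U_{h+h'}-U_{h'}(\cdot+h)$ over $h'$ in the unit ball $B_1$, we obtain
\[
U_h=\fint_{B_1+h}U_{h'}\,dh'-\Big(\fint_{B_1}U_{h'}\,dh'\Big)(\cdot+h).
\]
This tends to $0$ in $L^2(\R\times C)$ as $h\to0$. By subadditivity, $g_u$ is continuous everywhere.

(b) Since $W(u)\ge\lambda^2|u-\chi|^2$, we have $|\sqrt{g_u}-\sqrt{g_\chi}|\le2\lambda^{-1}\sqrt{F_J(u)}$. Hence $\int Jg_\chi\le cF_J(u)$, and (a) gives $g_\chi\le cF_J(u)$ on $B_1$. As $\chi$ takes only two values, $g_\chi$ is itself subadditive. This proves the bound for $g_\chi$, and then for $g_u$.

(c) By (b), $F_{J'}(u)\le(1+c\|J-J'\|)F_J(u)$ for all $J,J'$ near a given kernel. It suffices to take infima.
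\end{proof}

We shall also decompose the cylinder into chains. If $f\ge0$ is $C$-periodic and $h=(\tau,z)$ with $\tau>0$, then
\begin{equation}\label{chain}
\av f=\frac1{|C|}\int_{[0,\tau)\times C}\ \sum_{k\in\Z}f(x+kh)\,dx .
\end{equation}

\subsubsection*{Strategy of the proof}
In Section~\ref{sec:comp} we minimize a convexified energy and show that one of its minimizers also minimizes $F_J$. Theorem~\ref{thm:1d} follows in Section~\ref{sec:slice} by slicing along oblique lines.

For Theorem~\ref{thm:main}, note that a sharp planar transition between $(\pm1,0)$ has $g_u(h)=4|\tau|$. For large $R$ and small $\lambda$, the potential $W_{R,\lambda}$ forces minimizers to make a detour through $\{b\approx R\}$. In Section~\ref{sec:lower} we deduce that minimizers with period at most $L$ satisfy $g_u(h)\ge4\tau+1$ for large $\tau$. In Section~\ref{sec:upper} we add to the kernel a small bump at a far point $h_*$. An interface bent into a long sawtooth, mostly parallel to $h_*$, avoids the excess $+1$ at a negligible bending cost. It therefore beats every profile with period at most $L$, and Baire's theorem concludes the proof. Destroying periodic ground states by small long-range couplings is a known mechanism for lattice systems, see \cite{MR}.

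Theorem~\ref{thm:radial} is proved in Section~\ref{sec:radial} by a different construction.

\section{Compactness and existence for a fixed period}\label{sec:comp}

In this section $J$, $C$ and an admissible $W$ are fixed. We use the convexification that is customary for integrable kernels (compare \cite{BC}). On $K$ we define $G_0(v):=W(v)+\frac j2|v|^2$ and
\[
G(v):=\min\Big\{\int G_0\,d\nu:\ \nu\text{ a probability measure on $K$ with barycentre }v\Big\}.
\]
The function $G$ is convex, bounded and lower semicontinuous. Set $\widetilde W(v):=G(v)-\frac j2|v|^2$. This is the minimum of $\int(W(v')+\frac j2|v'-v|^2)\,d\nu(v')$ over the same measures. Hence $0\le\widetilde W\le W$, and $\widetilde W$ vanishes only at $\alpha$ and $\beta$.

Let $\widetilde F$ be the energy with $\widetilde W$ in place of $W$, and let $Q_i:=(i,i+2)\times C$. We denote by $\widetilde X$ the set of $C$-periodic maps $u:\R^n\to K$ such that
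\[
\lim_{i\to-\infty}\fint_{Q_i}|u-\alpha|^2=0,\qquad \lim_{i\to+\infty}\fint_{Q_i}|u-\beta|^2=0 .
\]
Projecting onto $K$, we see that
\begin{equation}\label{relax}
\inf_{\widetilde X}\widetilde F\le\inf_{X(C)}F_J .
\end{equation}

\subsection{Compactness up to translations}

\begin{lemma}\label{lem:comp}
Let $u_k\in\widetilde X$ satisfy $\sup_k\widetilde F(u_k)<+\infty$. Up to a subsequence and to translations in $t$, the maps $u_k$ converge weakly$^*$ in $L^\infty$ to some $u\in\widetilde X$, and $\widetilde F(u)\le\liminf_k\widetilde F(u_k)$.
\end{lemma}

\begin{proof}
\textit{Step 1. Lower semicontinuity.} We have
\begin{equation}\label{lsc}
\widetilde F(u)=\frac1{2j|C|}\int_{\R\times C}\int_{\R^n}J(h)\big[G(u(x))+G(u(x+h))-j\,u(x)\cdot u(x+h)\big]\,dh\,dx .
\end{equation}
The bracket equals $\widetilde W(u(x))+\widetilde W(u(x+h))+\frac j2|u(x+h)-u(x)|^2\ge0$. Restrict $x$ to a bounded set. The first two terms are then weakly$^*$ lower semicontinuous by convexity. The third is continuous, because $J*u_k\to J*u$ pointwise and boundedly. Taking the supremum over bounded sets, we find that $\widetilde F$ is lower semicontinuous.

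\textit{Step 2. Conditions at infinity.} Set
\[
\mathcal E_i(u):=\fint_{Q_i}\fint_{Q_i}|u(x)-u(x')|^2\,dx\,dx'+\fint_{Q_i}\widetilde W(u)\,dx .
\]
By Lemma~\ref{lem:g}(a), $\sum_i\mathcal E_i(u)\le c\widetilde F(u)$, with $c$ depending on $J$ and $C$. For some $x'\in Q_i$ we have $\fint_{Q_i}|u-u(x')|^2+\widetilde W(u(x'))\le\mathcal E_i(u)$. Since $\widetilde W$ is lower semicontinuous on $K$, there is a modulus $\varpi$, with $\varpi(0^+)=0$, such that
\begin{equation}\label{near}
\min_{w\in\{\alpha,\beta\}}\fint_{Q_i}|u-w|^2\le\varpi(\mathcal E_i(u)).
\end{equation}
Say that $i$ has \emph{type} $w\in\{\alpha,\beta\}$ if $\fint_{Q_i}|u-w|^2\le|\alpha-\beta|^2/16$. Consecutive cells overlap in half of their volume, so consecutive indices cannot have different types. By \eqref{near}, the number of indices without type for $u_k$ is bounded in $k$.

Along a subsequence this number is constant, and each gap between successive untyped indices is either constant or divergent. The untyped indices thus form finitely many bounded clusters, separated by diverging intervals of constant type. The type is $\alpha$ before the first cluster and $\beta$ after the last. Hence some cluster is preceded by $\alpha$ and followed by $\beta$. We translate it to the origin and extract a weak$^*$ limit $u$.

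By lower semicontinuity of the norm, for $u$ all very negative indices have type $\alpha$ and all large indices have type $\beta$. By Step~1, $\widetilde F(u)<+\infty$, so $\mathcal E_i(u)\to0$ as $|i|\to\infty$. Now \eqref{near} gives $u\in\widetilde X$.
\end{proof}

\subsection{Proof of the existence result}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:comp}, $\widetilde F$ has minimizers in $\widetilde X$. Subsets of $\R\times C$ are extended periodically below.

\textit{Step 1. Optimality conditions.} Let $u$ be any minimizer and let $q:=J*u$. Choose a periodic Borel map $w$ such that $w(x)$ minimizes $G_0(v)-v\cdot q(x)$ over $v\in K$, for instance the lexicographically least minimizer. The functions $G_0(v)-v\cdot q$ and $G(v)-v\cdot q$ have the same minimum, so $G(w)=G_0(w)$.

Comparing with $v=\beta$ gives $|w-q/j|\le|\beta-q/j|$, and similarly for $\alpha$. Since $u\in\widetilde X$ and $J\in L^1$, the function $q/j$ tends uniformly to $\alpha$ and $\beta$ at the two ends of the cylinder. Hence
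\begin{equation}\label{w}
w\in X(C),\qquad\widetilde W(w)=W(w).
\end{equation}

If $\phi$ is periodic, vanishes for large $|t|$, and $u+\phi\in K$, then
\begin{equation}\label{var}
\widetilde F(u+\phi)-\widetilde F(u)=\av{G(u+\phi)-G(u)-\phi\cdot q}-\tfrac12\av{\phi\cdot(J*\phi)}.
\end{equation}
Take $\phi=\eps(v-u)1_S$, with $v\in K$ and $S\subset\R\times C$ bounded. Using the convexity of $G$ and letting $\eps\to0$, we get $G(u)-u\cdot q\le G(v)-v\cdot q\le G_0(v)-v\cdot q$ a.e. Letting $v$ range in a countable dense subset of $K$, we conclude that $G(u)-u\cdot q=G(w)-w\cdot q$ a.e. With $d:=w-u$, formula \eqref{var} becomes
\begin{equation}\label{flip}
\widetilde F(u+d1_S)-\widetilde F(u)=-\tfrac12\av{d1_S\cdot\big(J*(d1_S)\big)}\qquad\text{for every bounded }S.
\end{equation}

\textit{Step 2. Sets without self-interaction.} Fix a minimizer $u_0$, with associated maps $w_0$ and $d_0$. Partition $\R^m\setminus\{0\}$ into finitely many Borel cones $\Gamma_1,\dots,\Gamma_N$, in each of which any two vectors have positive scalar product. Let $S_l:=\{d_0\in\Gamma_l\}$. The left-hand side of \eqref{flip} is non-negative. Applying this to bounded subsets of $S_l$, we obtain
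\begin{equation}\label{indep}
\av{1_{S_l}\,(J*1_{S_l})}=0,\qquad l=1,\dots,N.
\end{equation}

\textit{Step 3. Replacement.} Given a minimizer $u_{l-1}$, with associated map $w_{l-1}$, define $u_l:=w_{l-1}$ on $S_l$ and $u_l:=u_{l-1}$ elsewhere. By \eqref{w}, $u_l\in\widetilde X$. By \eqref{flip} and \eqref{indep}, making this replacement only on $S_l\cap\{|t|\le r\}$ leaves $\widetilde F$ unchanged. Letting $r\to\infty$ and using lower semicontinuity, we see that $u_l$ is a minimizer.

At every point, $u_N$ agrees with one of $w_0,\dots,w_{N-1}$. By \eqref{w}, $u_N\in X(C)$ and $F_J(u_N)=\widetilde F(u_N)$. In view of \eqref{relax}, $u_N$ minimizes $F_J$ in $X(C)$.
\end{proof}

\section{One-dimensional profiles}\label{sec:slice}

We distribute the potential term among lines of different directions by means of the measure $p$. Garroni and Palladino \cite[Section~5.2]{GP} use such a splitting for scalar fractional energies, where the interaction term is exactly a superposition of one-dimensional energies. Here that identity is replaced by an inequality in Fourier variables.

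\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Let $u\in X(C)$ have finite energy. With the notation of Lemma~\ref{lem:g}, $g_u(h-h')=\av{|U_h-U_{h'}|^2}$ is a squared Hilbert distance. By Schoenberg's theorem \cite{Sc}, the continuous function $\exp(-\eps g_u)$ is therefore positive definite for every $\eps>0$. By Bochner's theorem there is a probability measure $\nu_\eps$ with
\[
1-\exp(-\eps g_u(h))=\int(1-\cos(\xi\cdot h))\,d\nu_\eps(\xi).
\]
Condition \eqref{S} can be written as
\[
\int J(h)(1-\cos(\xi\cdot h))\,dh\ge\int_{e^\perp}\int_\R J^e(\tau)\big(1-\cos(\tau\,\xi\cdot(e+\zeta))\big)\,d\tau\,dp(\zeta).
\]
We integrate it against $\nu_\eps/\eps$ and let $\eps\to0$. By monotone convergence, and since $p$ has mass one,
\[
F_J(u)\ge\int_{e^\perp}\Big[\frac14\int_\R J^e(\tau)\,g_u(\tau,\tau\zeta)\,d\tau+\av{W(u)}\Big]\,dp(\zeta).
\]
By periodicity, the bracket is the mean over $y\in C$ of the one-dimensional energies of the slices $t\mapsto u(t,y+t\zeta)$. Each slice joins $\alpha$ to $\beta$, so the bracket is at least $\sigma^{(1)}(J)$. Hence $\sigma(J)=\sigma^{(1)}(J)$, and this value is attained by Theorem~\ref{thm:fixed}.
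\end{proof}

\section{Lower bound for bounded periods}\label{sec:lower}

In this section and the next, $n\ge2$, $W=W_{R,\lambda}$, and $J_0\in\JJ$ has a finite second moment.

\subsection{Choice of the parameters}
Fix $0<\tau_-<\rho$ and $\mu>0$ such that $\int_DJ_0>\mu$, where $D:=\{h:\ \tau\ge\tau_-,\ |h|\le\rho\}$. Set
\[
A:=4+\int J_0(h)\tau^2\,dh,\qquad B:=\frac{4A}{\tau_-}\Big(1+\frac4\mu\Big),\qquad\kappa:=\frac{\tau_-}{128B}.
\]
These constants depend only on $J_0$. We choose first $R\ge4$ and then $\lambda\in(0,1]$ so that
\begin{equation}\label{param}
\frac{\kappa^2R^2}{4A}\ge16A+1,\qquad B\lambda R^2\le\frac14 .
\end{equation}

Let $v$ be the piecewise affine path that passes through $(-1,0)$, $(-1,R)$, $(1,R)$, $(1,0)$ at times $0,1,2,3$ and is constant outside $[0,3]$. Set $v_\lambda(t):=v(\lambda t)$. The product $(1-a^2)(R-b)$ vanishes along $v$, and $g_{v_\lambda}(h)\le\lambda\tau^2\int|v'|^2$. Thus
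\[
F_{J_0}(v_\lambda)\le\frac\lambda4(2R^2+4)\int J_0\tau^2\,dh+3\lambda(1+R^2)<A\lambda R^2 .
\]
Let $\UU$ be an open neighbourhood of $J_0$ on which the constants of Lemma~\ref{lem:g} are uniform and
\begin{equation}\label{U}
\int_DJ>\mu,\qquad F_J(v_\lambda)<A\lambda R^2 .
\end{equation}

\subsection{The cost of the detour}

\begin{prop}\label{prop:lower}
For every $L>0$ there is $t_L>0$ with the following property. Let $J\in\UU$, let $C$ have side at most $L$, and let $u$ be a minimizer of $F_J$ in $X(C)$ with values in $K$. Then
\[
g_u(\tau,z)\ge4\tau+1\qquad\text{for all }\tau\ge t_L\text{ and }z\in e^\perp .
\]
\end{prop}

Write $u=(a,b)$, so that $g_u=g_a+g_b$. Since $v_\lambda\in X(C)$, we have
\begin{equation}\label{bounds}
F_J(u)\le A\lambda R^2,\qquad\av{b^2}\le AR^2/\lambda .
\end{equation}
We estimate the two components separately.

\begin{lemma}\label{lem:a}
Under the assumptions of Proposition~\ref{prop:lower}, $g_a(h)\ge4\tau-16A/\lambda$ whenever $\tau>0$.
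\end{lemma}

\begin{proof}
Set $\Lambda:=(R-b)^2+\lambda^2$. For $s>0$ let $a_s$ be the truncation of $(1+s)a$ to $[-1,1]$. Then $(a_s,b)\in X(C)$ and $g_{a_s}\le(1+s)^2g_a$. By minimality,
\[
\av{\big[(1-a^2)^2-(1-a_s^2)^2\big]\Lambda}\le\frac{2s+s^2}4\int Jg_a .
\]
The integrand on the left is non-negative. Dividing by $s$ and using Fatou's lemma as $s\to0$, we get $\av{a^2(1-a^2)\Lambda}\le\frac18\int Jg_a$. Adding $\av{(1-a^2)^2\Lambda}\le\av{W(u)}$ gives $\av{(1-a^2)\Lambda}\le F_J(u)$. We distinguish the sets $\{b\le R/2\}$ and $\{b>R/2\}$ and use \eqref{bounds} to obtain
\begin{equation}\label{L1}
\av{1-a^2}\le\frac4{R^2}F_J(u)+\frac4{R^2}\av{b^2}\le\frac{8A}\lambda .
\end{equation}

Now set $a_k:=a(x+kh)$. The inequality $(1+a_k)(1-a_{k+1})\ge0$ can be rewritten as
\[
(a_{k+1}-a_k)^2\ge2(a_{k+1}-a_k)-(1-a_k^2)-(1-a_{k+1}^2).
\]
Since $a_k\to\pm1$ as $k\to\pm\infty$, summation gives $\sum_k(a_{k+1}-a_k)^2\ge4-2\sum_k(1-a_k^2)$. By \eqref{chain}, $g_a(h)\ge4\tau-2\av{1-a^2}$, and we conclude by \eqref{L1}.
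\end{proof}

The bound on the period is used only in the next lemma. It confines a fixed share of the detour to a slab of bounded width.

\begin{lemma}\label{lem:b}
Under the assumptions of Proposition~\ref{prop:lower}, there is an interval $I$, of length at most a constant $t_L$ independent of $J$, $C$ and $u$, such that
\[
\av{b^2\,1_{\{t\in I\}}}\ge\kappa R^2/\lambda .
\]
\end{lemma}

\begin{proof}
\textit{Step 1. Chains of small energy.} By \eqref{U} there is $h_0=(\tau_0,z_0)\in D$ with $g_u(h_0)\le4F_J(u)/\mu$. Let $P_k:=[k\tau_0,(k+1)\tau_0)\times C$. For $x\in P_0$ set $u_k=(a_k,b_k):=u(x+kh_0)$ and
\[
E(x):=\sum_{k\in\Z}\big(|u_{k+1}-u_k|^2+W(u_k)\big).
\]
By \eqref{chain} and \eqref{bounds}, the mean of $E$ on $P_0$ is at most $B\lambda R^2/4$. Hence, on at least three quarters of $P_0$,
\begin{equation}\label{good}
E(x)\le B\lambda R^2\le1/4 .
\end{equation}

\textit{Step 2. Location of the transition.} Let $m_k$ be the proportion of $P_k$ on which $a>0$. By periodicity, it is also the proportion of points $x\in P_0$ with $a_k>0$. With $\chi$ as in Lemma~\ref{lem:g}(b),
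\[
8|P_0|^2\sum_km_k(1-m_k)=\sum_k\int_{P_k}\int_{P_k}|\chi(x)-\chi(x')|^2\,dx\,dx'\le|C|\int_{P_0-P_0}g_\chi(h)\,dh .
\]
Here $|P_0-P_0|=2^n|P_0|$, $|P_0|\ge\tau_-|C|$, and $|h|\le\rho+\sqrt nL$ on $P_0-P_0$. By Lemma~\ref{lem:g}(b), the number of indices with $m_k\in[\frac18,\frac78]$ is therefore at most some $N_L$ independent of $J$, $C$ and $u$.

Since $m_k$ goes from $0$ to $1$, there are $k_1<k_2\le k_1+N_L+1$ with $m_{k_1}<\frac18$ and $m_{k_2}>\frac78$. Thus, on at least half of $P_0$, we have both \eqref{good} and $a_{k_1}\le0<a_{k_2}$.

\textit{Step 3. The detour.} For such a point $x$, choose $k\in[k_1,k_2)$ with $a_k\le0<a_{k+1}$. By \eqref{good}, $|a_k|\le\frac12$ and $\frac9{16}(R-b_k)^2\le W(u_k)\le\frac14$. In particular $b_k\ge3R/4$. Let $M:=\lfloor1/(16B\lambda)\rfloor+1$. For $0\le i<M$, the Cauchy--Schwarz inequality gives
\[
|b_{k+i}-b_k|\le\sqrt{iB\lambda R^2}\le R/4 ,
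\]
so that $b_{k+i}\ge R/2$. With $I:=[k_1\tau_0,(k_2+M)\tau_0)$, formula \eqref{chain} yields
\[
\av{b^2\,1_{\{t\in I\}}}\ge\frac{\tau_0}2\,M\,\frac{R^2}4\ge\frac{\kappa R^2}\lambda .
\]
The length of $I$ is at most $t_L:=(N_L+1+M)\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $h=(\tau,z)$ with $\tau\ge t_L$. Since $b\to0$ as $t\to+\infty$,
\[
b(x)^2\le\sum_{k\ge0}\big|b(x+(k+1)h)^2-b(x+kh)^2\big| .
\]
We integrate over $I\times C$. The intervals $I+k\tau$ are disjoint, so
\[
\frac{\kappa R^2}\lambda\le\av{|b(\cdot+h)^2-b^2|}\le2\sqrt{\av{b^2}\,g_b(h)} .
\]
By \eqref{bounds} and \eqref{param}, $g_b(h)\ge\kappa^2R^2/(4A\lambda)\ge(16A+1)/\lambda$. Adding the estimate of Lemma~\ref{lem:a}, we obtain $g_u(h)\ge4\tau+1/\lambda\ge4\tau+1$.
\end{proof}

\section{Upper bound and proof of non-existence}\label{sec:upper}

\subsection{Sawtooth interfaces}

\begin{prop}\label{prop:upper}
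Let $J\in\JJ\cap C_c^\infty(\R^n)$, let $u\in X(C)$ have finite energy and values in $K$, and let $t_0>1$. Let $\ell$ be the side of $C$ and $e'$ a unit vector along one of its edges. There are a constant $c$ and a smooth even probability density $\Theta$, supported in $B_1$, with the following property. For $H\in\ell\mathbb N$, $H\ge1$, set
\[
h_*:=(t_0,He'),\qquad\Theta_H(h):=\tfrac12\big(\Theta(h-h_*)+\Theta(h+h_*)\big).
\]
Then, for every $\eps>0$,
\[
\sigma(J+\eps\Theta_H)\le F_J(u)+\frac c{H^2}+\frac\eps4\Big(4t_0+\frac12\Big).
\]
\end{prop}

\begin{proof}
\textit{Step 1. Definition of the competitors.} Let $N\ge3$ be an integer. Let $\varphi:\R\to\R$ be continuous and $N$-periodic, with slope $t_0$ on $[0,N-1]$ and slope $-(N-1)t_0$ on $[N-1,N]$. The increments $\Delta(s,r):=\varphi(s+r)-\varphi(s)$ satisfy
\begin{equation}\label{Delta}
\fint_0^N\Delta(s,r)\,ds=0,\qquad|\Delta(s,r)|\le Nt_0|r| .
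\end{equation}
Write $y_1:=y\cdot e'$ and $z_1:=z\cdot e'$. For $s\in[0,N]$ we set
\[
u^s(t,y):=u\big(t-\varphi(s+y_1/H),\,y\big).
\]
This is a competitor in \eqref{OP}, periodic with respect to a cube of side $NH$, and $\av{W(u^s)}=\av{W(u)}$. Changing variables in $t$ and then in $s$, for fixed $y$, we find
\begin{equation}\label{gbar}
\bar g(h):=\fint_0^Ng_{u^s}(h)\,ds=\fint_0^Ng_u\big(\tau-\Delta(s,z_1/H),\,z\big)\,ds .
\end{equation}

\textit{Step 2. Interaction at the far point.} Let $\chi_0:=\alpha$ for $t\le0$ and $\chi_0:=\beta$ for $t>0$. For large $|t|$ we have $W(u)\ge\lambda^2|u-\chi_0|^2$, so $u-\chi_0\in L^2(\R\times C)$. Since $g_{\chi_0}(h)=4|\tau|$, there is $c_1$ such that
\[
g_u(\tau,0)\le4\tau+c_1\sqrt\tau+c_1\qquad\text{for }\tau\ge0 .
\]
The function $\theta(s):=t_0-\Delta(s,1)$ is non-negative, has mean $t_0$, and vanishes on $[0,N-2]$. Moreover $g_u(0)=0$. By the Cauchy--Schwarz inequality we can fix $N$ so large that
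\[
\fint_0^Ng_u(\theta(s),0)\,ds\le4t_0+c_1\sqrt{\frac{2t_0}N}+\frac{2c_1}N\le4t_0+\frac14 .
\]
Since $(0,He')$ is a period of $u$, formula \eqref{gbar} gives
\[
\bar g(h_*+h)=\fint_0^Ng_u\big(\theta(s)+\tau-\Delta(s+1,z_1/H),\,z\big)\,ds .
\]
By \eqref{Delta} and the continuity of $g_u$, there is $r\in(0,1)$, independent of $H\ge1$, such that $\bar g(h_*+h)\le4t_0+\frac12$ for $|h|\le r$. We take $\Theta$ supported in $B_r$. As $\bar g$ is even,
\begin{equation}\label{far}
\int\Theta_H\,\bar g\le4t_0+\tfrac12 .
\end{equation}

\textit{Step 3. Cost of bending.} By \eqref{gbar}, $\int J\bar g=\int J_Hg_u$, where
\[
J_H(\tau,z):=\fint_0^NJ\big(\tau+\Delta(s,z_1/H),\,z\big)\,ds .
\]
The supports of the $J_H$ lie in a fixed compact set. In the Taylor expansion in $\tau$ the first-order term has zero mean by \eqref{Delta}, so $\|J_H-J\|_\infty\le c/H^2$. Hence $\int J\bar g\le\int Jg_u+c/H^2$. Together with \eqref{far}, this bounds the mean over $s$ of $F_{J+\eps\Theta_H}(u^s)$ by the required quantity.
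\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$, $\lambda$ and $\UU$ be as in Section~\ref{sec:lower}.

\textit{Step 1. The infimum $\sigma_L(J)$ is attained.} Since $X(C)\subset X(kC)$ for integers $k\ge1$, it is enough to consider cubes with side in $[L/2,L]$. Up to translations these are the cubes $TC_1$, where $C_1$ is a fixed unit cube and $T$ ranges in a compact set of similarities of $e^\perp$. A change of variables gives
\[
\inf_{X(TC_1)}F_J=\inf_{X(C_1)}F_{J_T},\qquad J_T(\tau,z):=|\det T|\,J(\tau,Tz).
\]
The map $T\mapsto J_T\in\JJ$ is continuous. By Lemma~\ref{lem:g}(c) there is an optimal cube, and by Theorem~\ref{thm:fixed} a minimizer with values in $K$.

It follows that \eqref{OP} has no solution for $J\in\UU$ if and only if $J$ belongs to all the sets
\[
\mathcal O_L:=\{J\in\UU:\ \sigma(J)<\sigma_L(J)\},\qquad L=1,2,\dots
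\]
These sets are open by Lemma~\ref{lem:g}(c).

\textit{Step 2. Each $\mathcal O_L$ is dense in $\UU$.} It suffices to approximate a kernel $J\in\UU\cap C_c^\infty(\R^n)$ with $\sigma(J)=\sigma_L(J)$. By Step~1 there is a profile $u$, with values in $K$, such that $F_J(u)=\sigma(J)$. We apply Proposition~\ref{prop:upper} with $t_0:=t_L+1$ and set
\[
\eps:=H^{-3/2},\qquad J':=J+\eps\Theta_H .
\]
Then $\|J'-J\|\le\eps(2+t_0+H)\to0$ as $H\to\infty$, so $J'\in\UU$ for large $H$. Moreover,
\begin{equation}\label{up}
\sigma(J')\le\sigma(J)+\frac c{H^2}+\frac\eps4\Big(4t_0+\frac12\Big).
\end{equation}
Let $u'$ attain $\sigma_L(J')$, as in Step~1. The density $\Theta(\cdot-h_*)$ is supported in $\{\tau\ge t_L\}$, and $\tau$ has mean $t_0$ with respect to it. By Proposition~\ref{prop:lower}, applied to $J'$,
\begin{equation}\label{low}
\sigma_L(J')=F_J(u')+\frac\eps4\int\Theta_H\,g_{u'}\ge\sigma(J)+\frac\eps4(4t_0+1).
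\end{equation}
For large $H$ we have $c/H^2<\eps/8$. Then \eqref{up} and \eqref{low} give $J'\in\mathcal O_L$.

\textit{Step 3. Conclusion.} Statement (i) follows from Baire's theorem. For (ii), apply (i) to a countable dense family of compactly supported kernels $J_0$. The union of the corresponding neighbourhoods is open and dense in $\JJ$, and in each of them the exceptional kernels form a meagre set.
\end{proof}

\begin{rem}[Smooth kernels]\label{rem:smooth}
The density $\Theta$ does not depend on $H$, so all derivatives of $J'-J$ tend to zero uniformly. Hence the same proof works in the Baire space of smooth kernels in $\JJ$ whose derivatives of every order vanish at infinity, with the topology given by $\|\cdot\|$ and by uniform convergence of all derivatives.
\end{rem}

\section{Symmetry breaking for a radial kernel}\label{sec:radial}

Here $n=2$. The order parameter has a scalar component, which records the position across the interface, and a small component carrying a phase. We arrange that this phase prefers to rotate along the interface.

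\begin{proof}[Proof of Theorem~\ref{thm:radial}]
\textit{Step 1. The kernel.} For a radial kernel $J$ set $J_\eta(\tau):=\int J(\tau,z)\cos(\eta z)\,dz$. For $f\in C_c(\R;\R^3)$ and measurable $\omega:\R\to\mathbb C$ with $|\omega|\le1$, define
\[
I_\eta(\omega):=\iint J_\eta(t-t')\,f(t)\cdot f(t')\operatorname{Re}\big(\omega(t)\overline{\omega(t')}\big)\,dt\,dt'.
\]
We claim that $J$ and $f$ can be chosen so that $J^e>0$ on $[-\frac12,\frac12]$ and
\begin{equation}\label{gap}
I_{20\pi}(1)>\sup_\omega I_0(\omega).
\end{equation}

Take $J(h)=\varrho(|h|)$, where $\varrho\ge0$ is smooth, has integral $\frac12$, and is supported near $1$. As the support shrinks to $\{1\}$,
\[
J_\eta(\tau)\to\frac{\cos(\eta\sqrt{1-\tau^2})}{\sqrt{1-\tau^2}}\qquad\text{locally uniformly in }(-1,1).
\]
Let $\delta:=\sqrt{19}/10$. For $\eta=20\pi$ the cosine equals $1$ at $\tau=0$ and at $\tau=\delta$. At $\tau=2\delta$ it equals $c_*:=\cos(2\pi\sqrt{24})<1$. Choose $f_1,f_2,f_3\in\R^3$ with
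\[
|f_i|^2=2,\qquad f_1\cdot f_2=f_2\cdot f_3=\sqrt{1-\delta^2},\qquad f_1\cdot f_3=-\tfrac12\sqrt{1-4\delta^2}.
\]
They exist because this Gram matrix is diagonally dominant. Set $f(t):=\sum_if_i\,\psi(t-i\delta)$, where $\psi$ is a continuous probability density supported near $0$, and let $\omega_i:=\int\psi(t-i\delta)\omega(t)\,dt$. Up to errors that vanish uniformly in $\omega$ as the supports of $\varrho$ and $\psi$ shrink, we have $I_{20\pi}(1)=10-c_*>9$ and
\[
I_0(\omega)=2\sum_i|\omega_i|^2+2\operatorname{Re}\big(\overline{\omega_2}(\omega_1+\omega_3)\big)-\operatorname{Re}(\omega_1\overline{\omega_3})
\le7+2|\omega_1+\omega_3|-\tfrac12|\omega_1+\omega_3|^2\le9 .
\]
This proves \eqref{gap}.

\textit{Step 2. The scalar component.} We build a potential with optimal profile $\gamma:=\tanh$, following the solution of the inverse problem in \cite{AB1}. The function $\Phi(r):=\int J^e(\tau)(\tau-r)_+\,d\tau$ is convex and non-increasing, and strictly convex on $[0,\frac12]$. Let $d\pi:=\gamma'(p)\gamma'(q)\,dp\,dq$ on $\{p<q\}$, and define
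\[
V(\gamma(t)):=-\iint_{p<t<q}\Phi'(q-p)\,d\pi,\qquad V(s):=(|s|-1)^2\quad\text{for }|s|\ge1 .
\]
This is an admissible potential with wells $\pm1$ and $K=[-1,1]$. Differentiating, we get $V'(\gamma)+j\gamma=J^e*\gamma$. Hence $V(s)+\frac j2s^2$ is strictly convex on $[-1,1]$.

Let $\mathcal D(s):=\frac14\iint J^e(\tau)|s(t+\tau)-s(t)|^2\,dt\,d\tau$ and $\mathcal F(s):=\mathcal D(s)+\int V(s)\,dt$. Consider $s:\R\to[-1,1]$ with finite energy and limits $\pm1$ at $\pm\infty$, and set $\ell_{pq}:=|\{\gamma(p)<s\le\gamma(q)\}|$. For $\tau>0$, every chain $t+\tau\Z$ crosses the level $\gamma(q)$ upwards, so
\[
|\{t:\ s(t)\le\gamma(p),\ s(t+\tau)>\gamma(q)\}|\ge(\tau-\ell_{pq})_+ .
\]
Since $(s'-s)_+^2=2\,\pi(\{(p,q):s\le\gamma(p),\ \gamma(q)<s'\})$ for $s,s'\in[-1,1]$, it follows that
\[
\mathcal F(s)\ge\iint\big[\Phi(\ell_{pq})-\Phi'(q-p)\ell_{pq}\big]\,d\pi+\frac12\int_0^\infty J^e(\tau)\int_\R\big(s(t+\tau)-s(t)\big)_-^2\,dt\,d\tau ,
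\]
with equality for $s=\gamma$. The bracket is minimal at $\ell_{pq}=q-p$, so $\gamma$ is a minimizer. Any other minimizer is non-decreasing and has $\ell_{pq}=q-p$ for a.e.\ $p<q<p+\frac12$. It is therefore a translate of $\gamma$.

Now let $s_k$ be a minimizing sequence with values in $[-1,1]$. In the notation of Section~\ref{sec:comp}, $G=G_0$ is strictly convex, so every minimizer of $\widetilde F$ agrees a.e.\ with the map $w$ in \eqref{w}. By Lemma~\ref{lem:comp}, up to translations and a subsequence, $s_k\to\gamma$ weakly$^*$. The energies converge, and each part of \eqref{lsc} is lower semicontinuous, so $\int_{-r}^rG(s_k)\to\int_{-r}^rG(\gamma)$ for all $r$. By strict convexity, $s_k\to\gamma$ in $L^2_{\rm loc}(\R)$.

\textit{Step 3. The potential.} Let $Z(\gamma(t)):=\{\omega f(t):\ \omega\in\mathbb C,\ |\omega|=1\}\subset\mathbb C^3$, and $Z(s):=\{0\}$ for $|s|\ge1$. On $\R\times\mathbb C^3\simeq\R^7$ we define
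\[
W_\eps(s,w):=V(s)+\eps^{-1}\dist^2\big(w,\eps Z(s)\big).
\]
It is admissible, with wells $(\pm1,0)$ and $K=[-1,1]\times\{|w|\le\eps\|f\|_\infty\}$. The periodic profile $\big(\gamma(t),\,\eps f(t)\exp(20\pi iy)\big)$ gives
\begin{equation}\label{test}
\sigma(J)\le\mathcal F(\gamma)+\frac{\eps^2}2\big(j\|f\|_2^2-I_{20\pi}(1)\big).
\end{equation}

Suppose that $\sigma(J)=\sigma^{(1)}(J)$ along a sequence $\eps\to0$. Let $(s_\eps,\eps w_\eps)$ be one-dimensional minimizers with values in $K$. Their energy is
\[
\mathcal F(s_\eps)+\eps^2\mathcal D(w_\eps)+\eps\int\dist^2\big(w_\eps,Z(s_\eps)\big)\,dt ,
\]
and $\mathcal F(s_\eps)\ge\mathcal F(\gamma)$. Comparing with \eqref{test}, we see that $s_\eps$ is a minimizing sequence for $\mathcal F$, that $\dist(w_\eps,Z(s_\eps))\to0$ in $L^2$, and that
\[
\mathcal D(w_\eps)\le\tfrac12\big(j\|f\|_2^2-I_{20\pi}(1)\big).
\]
By Step~2 we may assume that $s_\eps\to\gamma$ in $L^2_{\rm loc}$. Then $w_\eps-\omega_\eps f\to0$ in $L^2_{\rm loc}$ for some measurable $\omega_\eps$ with $|\omega_\eps|=1$. Since $J^e$ and $f$ have compact support,
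\[
\mathcal D(w_\eps)\ge\mathcal D(\omega_\eps f)-o(1)=\tfrac12\big(j\|f\|_2^2-I_0(\omega_\eps)\big)-o(1).
\]
This contradicts \eqref{gap}. Hence $\sigma(J)<\sigma^{(1)}(J)$ for $W=W_\eps$ and all small $\eps$.
\end{proof}

\end{document}
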